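\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\mathbf{e}_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vT}{\mathbf T}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title[Rational functions over small subgroups]
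{Exponential Sums with Rational Functions over Small Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound exponential sums with an arbitrary non-constant rational function over
multiplicative subgroups of $\F_p$, and over segments of them, far below the square
root of $p$. For bounded degree and length at least $p^{\varepsilon}$, the trivial
bound is improved by a factor $1-\exp\left(-O((\log\log p)^2/\varepsilon)\right)$,
uniformly in the coefficients. The same holds for orbits of M\"obius transformations
and for cyclic subgroups of elliptic curves. This is an analogue of Konyagin's bound on
Gauss sums, and a partial answer to a question of Ostafe, Shparlinski and Voloch.
The proof combines Coppersmith's method, a packing argument and $\ell$-adic dynamics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}
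Throughout, $p$ is a sufficiently large prime and $\ep(z)=\exp(2\pi i z/p)$. For a
rational function $f\in\F_p(X)$ of degree $n\ge1$ and an element
$\vartheta\in\F_p^*$ of order $\tau$, we consider the sums
$$
S_N(\vartheta;f)=\sum_{x=1}^N\ep\left(f(\vartheta^x)\right),\qquad 1\le N\le\tau .
$$
For $N=\tau$ this is the sum over the subgroup generated by $\vartheta$. At its poles
the function $f$ may be given any values in $\F_p$. Averaging over these values shows
that our bounds also hold when the poles are omitted.

The Weil bound, see~\cite{MorMor}, and completion give
$$
S_N(\vartheta;f)=O\left(np^{1/2}\log p\right),
$$
which says nothing for $N\le p^{1/2}$.

If $f$ is a polynomial, much more is known. For linear $f$ and $N=\tau\ge\log p$,
Konyagin~\cite{Kon} has proved that
\begin{equation}
\label{eq:Kon}
|S_\tau(\vartheta;f)|\le\left(1-\frac{c(\varepsilon)}{(\log p)^{1+\varepsilon}}\right)\tau
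\end{equation}
for any $\varepsilon>0$ and some $c(\varepsilon)>0$, and has deduced a polylogarithmic
bound in Waring's problem modulo $p$. Cochrane, Pinner and Rosenhouse~\cite{CPR} have
extended his method to sparse polynomials. For $N\ge p^\varepsilon$, a power saving is
due to Bourgain, Glibichuk and Konyagin~\cite{BGK} in the linear case, and to
Bourgain~\cite{Bourg} for polynomials in $X$ and $X^{-1}$ of bounded degree. Ostafe,
Shparlinski and Voloch~\cite{OSV} have given an explicit saving for polynomials when
$N=\tau\ge p^{3/7+\varepsilon}$.

In all these cases $f(\vartheta^x)$ is a linear recurrence sequence of bounded order,
and the proofs depend on this. The property is lost as soon as $f$ has a pole other
than $0$ and $\infty$. The simplest example is
\begin{equation}
\label{eq:inv}
\sum_{x=1}^N\ep\left((a\vartheta^x+b)^{-1}\right),\qquad a,b\in\F_p^*,
\end{equation}
which comes from the pseudorandom number generator of Meidl and
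Winterhof~\cite{MeWi}. Finding a nontrivial bound on~\eqref{eq:inv} for
$\tau<p^{1/2}$, even with $N=\tau$, is posed as an open problem
in~\cite[Section~5]{OSV}. As the terms are distinct roots of unity, there is an obvious
relative saving of order $(N/p)^2$. We know of no published bound with a relative
saving $p^{-o(1)}$ for $N\le p^{1/2-\varepsilon}$. The square-root barrier also limits
the bounds of Niederreiter and Shparlinski~\cite{NiSh} for the inversive congruential
generator, and those of Kohel and Shparlinski~\cite{KoSh} for subgroups of elliptic
curves.

Here we prove a bound of the type~\eqref{eq:Kon} in all three settings. It holds for
every choice of the coefficients, and for $N\ge p^\varepsilon$ the relative saving is
$(\log p)^{-O(\log\log p)}$. We stress that it is not a bound of the form $o(N)$, so
the uniform distribution of these sequences remains open.

\subsection{Approach}
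If a sum is close to its trivial bound, then almost all of the residues involved lie
in a short interval. As in~\cite{Kon}, we view these residues as integers and turn
congruences between them into equations. Konyagin uses linear congruences with few
terms and small coefficients. These are not available to us, and we proceed in three
steps instead.

First we construct multilinear relations. They vanish on the underlying algebraic
variety with a multiplicity almost equal to their degree, and so they force equations
even when the interval is only slightly shorter than $p$. This is a form of the method
of Coppersmith~\cite{Cop}. It has been applied to modular inverses by Boneh, Halevi and
Howgrave-Graham~\cite{BHH}, and the fact that many shifts allow intervals of length
$p^{1-\varepsilon}$ underlies the heuristic algorithm of Xu, Sarkar, Hu, Wang and
Pan~\cite{XSHWP}. We need none of the independence assumptions on which such
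algorithms rely.

Next we reduce the integers modulo an auxiliary prime $\ell=(\log p)^{O(1)}$. The
relations show that the translates of the reduced sequence form few patterns, so it has
an almost period $u$. Here we follow the algebraic proof of the Sauer--Shelah
lemma~\cite{Smol} and the sampling argument of Dudley~\cite{Dud}; see~\cite{AFZ} for a
similar route to almost periods.

The last step is the main one. By differentiation we pass to a single relation which
can be solved for each of its variables. Shifting the rows and columns of an array of
terms by multiples of $u$, we find that certain terms evolve, along a progression with
difference $u$, under a rational map which is the identity modulo $\ell$. An argument
of Skolem--Mahler--Lech type, in the form given by Poonen~\cite{Poon}, then shows that
their $m$th differences are divisible by $\ell^m$. For $m$ about $\log p$ these
differences must vanish, which is impossible for our sequences.

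\subsection{Main results}
For integers $n\ge1$ and $N\ge2$ we set
$$
\kappa(n,N)=\frac{\log p}{\log N}\,\log(n\log p)\,\log\log p .
$$
All implied constants are absolute, and we make no attempt to optimise any of them.

\begin{thm}
\label{thm:Sub}
There is an absolute constant $c>0$ with the following property. Let $f\in\F_p(X)$ be
of degree $n\ge1$, let $\vartheta\in\F_p^*$ be of order $\tau$, and let
\begin{equation}
\label{eq:range}
(n\log p)^{c\log\log p}\le N\le\tau .
\end{equation}
Then
$$
|S_N(\vartheta;f)|\le\left(1-\exp\left(-c\kappa(n,N)\right)\right)N .
$$
\end{thm}

In particular, for fixed $\varepsilon>0$ and $p^\varepsilon\le N\le\tau$, the absolute
value of the sum~\eqref{eq:inv} is at most
$$
\left(1-\exp\left(-c\varepsilon^{-1}(\log\log p)^2\right)\right)N .
$$

Theorem~\ref{thm:Sub} is a special case of a result on orbits. Let $\cC$ be a curve over
$\F_p$ with an automorphism $\psi$, let $R_0\in\cC(\F_p)$ have an orbit of length
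$\tau$, and let $f\in\F_p(\cC)$ be of degree $n\ge1$. We put
\begin{equation}
\label{eq:orbit}
s(x)=f\left(\psi^x(R_0)\right),\qquad x\in\Z,
\end{equation}
again with arbitrary values at the poles, in the following two cases.
\begin{itemize}
\item[(M)] $\cC=\PP^1$ and $\psi\in\mathrm{PGL}_2(\F_p)$. If $\tau=p$, we also assume
that $f$ has a pole in $\PP^1(\overline\F_p)$ which is not fixed by $\psi$.
\item[(E)] $\cC$ is an elliptic curve and $\psi$ is the translation by a point of
$\cC(\F_p)$.
\end{itemize}

\begin{thm}
\label{thm:Orb}
There is an absolute constant $c>0$ such that in the cases {\rm(M)} and {\rm(E)}, for
any $N$ satisfying~\eqref{eq:range}, the following holds with $\kappa=\kappa(n,N)$.
\begin{itemize}
\item[(i)] For any real interval $I$ of length $p\exp(-c\kappa)$, there are more than
$N(\log p)^{-6}$ integers $x\in[1,N]$ for which $s(x)$ is not the residue of an integer
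from $I$.
\item[(ii)] We have
$$
\left|\sum_{x=1}^N\ep(s(x))\right|\le\left(1-\exp(-c\kappa)\right)N .
$$
\end{itemize}
\end{thm}

\begin{rem}
The case {\rm(M)} contains the inversive congruential generator, for which
$\psi(X)=aX^{-1}+b$ and $f$ is a linear polynomial. The condition imposed for $\tau=p$
cannot be dropped, as the sequence $s(x)=x$ shows.
\end{rem}

As with~\eqref{eq:Kon}, there is an application to Waring's problem.

\begin{cor}
\label{cor:Waring}
Under the conditions of Theorem~\ref{thm:Orb}, let $k\ge2\exp(c\kappa)\log p$ be an
integer. Then for every $a\in\F_p$ the equation
$$
s(x_1)+\ldots+s(x_k)=a,\qquad 1\le x_1,\ldots,x_k\le N,
$$
has $\left(1+O(1/p)\right)N^k/p$ solutions.
\end{cor}

For example, let $\cG\subseteq\F_p^*$ be a subgroup of order at least $p^\varepsilon$
and let $b\in\F_p$. Then every element of $\F_p$ is a sum of at most
$\exp\left(O((\log\log p)^2/\varepsilon)\right)$ elements $(g+b)^{-1}$ with $g\in\cG$.
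The same is true of the $x$-coordinates of the points in a cyclic subgroup of order at
least $p^\varepsilon$ on an elliptic curve.

\section{Background on multilinear polynomials}

\subsection{Relations between small residues}
A polynomial is \emph{multilinear} if it has degree at most one in each variable. We
write $\partial_i$ for the derivative with respect to $Z_i$, and
$\partial_J=\prod_{i\in J}\partial_i$.

\begin{lem}
\label{lem:Rel}
Let $D$, $E$, $h$, $t$ be positive integers and let $H\ge1$ be real, with
\begin{equation}
\label{eq:RelCond}
2^h>D(E+1)^t\log_2p\qquad\text{and}\qquad D\log\frac{p}{8H}>h\log p .
\end{equation}
Put $W=3D$, and let $P_i,Q_i\in\Z[T_1,\ldots,T_t]$, $i=1,\ldots,W$, satisfy
$$
\sum_{i=1}^W\max\{0,\deg_{T_k}P_i,\deg_{T_k}Q_i\}\le E,\qquad k=1,\ldots,t .
$$
Then there is a nonzero multilinear polynomial $F\in\Z[Z_1,\ldots,Z_W]$, with
coefficients in $\{0,\pm1\}$, which vanishes at every integer point $\vz\in[0,H]^W$
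such that for some $\bxi\in\Z^t$ we have
$$
p\nmid Q_i(\bxi),\qquad Q_i(\bxi)z_i\equiv P_i(\bxi)\pmod p,\qquad i=1,\ldots,W .
$$
\end{lem}

\begin{proof}
The second inequality in~\eqref{eq:RelCond} shows that $\mu=D-h$ is positive. Let
$K=\binom WD$. For $1\le i\le D$ we have $\binom W{i-1}\le\frac12\binom Wi$, so there
are at most $2^{-h}K$ sets $J\subseteq\{1,\ldots,W\}$ with $\#J<\mu$.

To a form
$$
F=\sum_{\#I=D}c_I\prod_{i\in I}Z_i
$$
and a set $J$ we attach the polynomial
$$
F_J=\sum_{\substack{\#I=D\\ I\supseteq J}}c_I\prod_{i\in I\setminus J}P_i
\prod_{i\notin I\setminus J}Q_i ,
$$
which is $(\partial_JF)(P_1/Q_1,\ldots,P_W/Q_W)$ multiplied by $Q_1\cdots Q_W$. It has
degree at most $E$ in each variable. Hence the family $(F_J\bmod p^\mu)_{\#J<\mu}$
takes at most
$$
p^{\mu(E+1)^t2^{-h}K}<2^K
$$
values. Two of the $2^K$ forms with $c_I\in\{0,1\}$ therefore give the same family. We
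let $F$ be their difference, so that $F_J\equiv0\pmod{p^\mu}$ whenever $\#J<\mu$.

Now take $\vz$ and $\bxi$ as in the statement. The numbers
$\varphi_i=P_i(\bxi)/Q_i(\bxi)$ are $p$-adic integers with
$z_i\equiv\varphi_i\pmod p$. In the Taylor expansion
$$
F(\vz)=\sum_J(\partial_JF)(\varphi_1,\ldots,\varphi_W)\prod_{i\in J}(z_i-\varphi_i),
$$
the derivative is divisible by $p^\mu$ if $\#J<\mu$, and the product is divisible by
$p^\mu$ otherwise. Thus $p^\mu\mid F(\vz)$. On the other hand, by~\eqref{eq:RelCond},
$$
|F(\vz)|\le KH^D\le(8H)^D<p^{D-h}=p^\mu .
$$
Hence $F(\vz)=0$.
\end{proof}

\subsection{Zeros of multilinear polynomials}
We need the following variant of the Sauer--Shelah lemma, compare~\cite{Smol}.

\begin{lem}
\label{lem:Count}
Let $\ell$ be a prime, let $M\ge w\ge1$ and let $\cV\subseteq\F_\ell^M$. Assume that
for any $w$ of the $M$ variables, some nonzero multilinear polynomial over $\F_\ell$ in
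these variables vanishes on $\cV$. Then $\#\cV\le(M\ell)^w$.
\end{lem}

\begin{proof}
Fix a monomial order. A monomial involving at least $w$ variables is divisible by the
leading monomial of one of the given polynomials, so on $\cV$ it equals a linear
combination of smaller monomials. The same is true of a monomial with an exponent at
least $\ell$, since $z^\ell=z$ on $\F_\ell$. Every function $\cV\to\F_\ell$ is given by
a polynomial. Hence these functions are spanned by the monomials with fewer than $w$
variables and all exponents less than $\ell$, of which there are at most $(M\ell)^w$.
\end{proof}

The next result replaces a relation by one which can be solved for each of its
variables. The new relation depends on the point, but only on its class modulo $\ell$
unless $\ell$ is one of a few exceptional primes.

\begin{lem}
\label{lem:Circuit}
Let $F\in\Z[Z_1,\ldots,Z_W]$ be a nonzero multilinear polynomial with coefficients in
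$\{0,\pm1\}$. To each zero $\vz\in\{0,\ldots,p-1\}^W$ of $F$ one can attach a
non-constant multilinear polynomial $G_\vz$ over $\Z$ and a positive integer
$\Pi(\vz)\le(2p)^{W^3}$ with the following properties.
\begin{itemize}
\item[(i)] We have $G_\vz(\vz)=0$, and $(\partial_iG_\vz)(\vz)$ divides $\Pi(\vz)$ for
every variable $Z_i$ occurring in $G_\vz$.
\item[(ii)] If $\vz$ and $\vz'$ are two such zeros which are congruent modulo a prime
$\ell\nmid\Pi(\vz)\Pi(\vz')$, then $G_\vz=G_{\vz'}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $F_0=F$, and suppose that a nonzero polynomial $F_k$ with $F_k(\vz)=0$ has been
defined. If some variable $Z_i$ occurs in $F_k$ and satisfies
$(\partial_iF_k)(\vz)=0$, we take the least such $i$ and put $F_{k+1}=\partial_iF_k$.
This is again a nonzero polynomial vanishing at $\vz$. If there is no such variable, we
stop and put $G_\vz=F_k$.

Each $F_k$ is non-constant and each step removes at least one variable, so at most $W$
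polynomials are produced. Let $\Pi(\vz)$ be the product of all the nonzero numbers
$|(\partial_iF_k)(\vz)|$, over all $i$ and $k$. There are at most $W^2$ factors, each at
most $(2p)^W$. This gives the bound on $\Pi(\vz)$, and~(i) follows from the stopping
rule.

For~(ii), suppose that the procedures for $\vz$ and $\vz'$ have both reached $F_k$. The
integers $(\partial_iF_k)(\vz)$ and $(\partial_iF_k)(\vz')$ are congruent modulo $\ell$,
and each of them is divisible by $\ell$ only if it is zero. So they vanish for the same
indices $i$, and the two procedures take the same next step.
\end{proof}

\subsection{Iterations of maps close to the identity}
The following is a rational version of the argument in~\cite{Poon}.

\begin{lem}
\label{lem:Iter}
Let $\ell$ be a prime and let $\vv_0,\ldots,\vv_m\in\Z^r$ be congruent modulo $\ell$.
Let $\cR$ be the ring of fractions $A/B$ with $A,B\in\Z[Z_1,\ldots,Z_r]$ and
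$\ell\nmid B(\vv_0)$. If for some $\Xi\in\cR^r$ we have
$$
\vv_{k+1}=\vv_k+\ell\,\Xi(\vv_k),\qquad k=0,\ldots,m-1,
$$
then
$$
\sum_{k=0}^m(-1)^{m-k}\binom mk\vv_k\equiv\mathbf 0\pmod{\ell^m}.
$$
\end{lem}

\begin{proof}
Let $\Phi=(Z_1,\ldots,Z_r)+\ell\,\Xi$. For a polynomial $A$ over $\Z$ we have
$A\circ\Phi-A\in\ell\cR$. The ring $\cR$ is local and $\ell$ lies in its maximal ideal,
so $B\circ\Phi$ is a unit whenever $\ell\nmid B(\vv_0)$. Hence $g\mapsto g\circ\Phi$ is
an endomorphism of $\cR$ which is the identity modulo $\ell$. The additive operator
$\nabla g=g\circ\Phi-g$ thus satisfies $\nabla^m\cR\subseteq\ell^m\cR$. Since
$(g\circ\Phi)(\vv_k)=g(\vv_{k+1})$ for $k<m$, the $j$th coordinate of the sum in the
statement is $(\nabla^mZ_j)(\vv_0)$, and the result follows.
\end{proof}

\section{Sequences with an addition law}

\subsection{An inverse theorem}
From now on we write
$$
L=\log p\qquad\text{and}\qquad m=\lceil L\rceil .
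$$
For a sequence $s$ and an integer $u$ we put
$$
\Delta_u^ms(z)=\sum_{k=0}^m(-1)^{m-k}\binom mk s(z+ku).
$$

\begin{definition}
A sequence $s:\Z\to\F_p$ has an \emph{addition law of type $(\nu,d)$ on $[1,N]$} if
there are maps $\va,\vb:\{1,\ldots,N\}\to\F_p^\nu$ and polynomials $P,Q$ over $\F_p$ in
$2\nu$ variables, of degree at most $d$ in each variable, such that
\begin{equation}
\label{eq:law}
Q(\va(x),\vb(y))\ne0\qquad\text{and}\qquad
s(x+y)=\frac{P(\va(x),\vb(y))}{Q(\va(x),\vb(y))}
\end{equation}
for all but at most $dN$ pairs $(x,y)\in\{1,\ldots,N\}^2$.
\end{definition}

Clearly, adding a constant to $s$ does not change the type. We show that if such a
sequence stays in a short interval, then it is a polynomial along many arithmetic
progressions.

\begin{thm}
\label{thm:Inv}
Let $\nu,d\ge1$ be integers, let $C=15000\nu$, and let
$$
(dL)^{C\log L}\le N\le p^2,\qquad H=p\exp\left(-C\kappa(d,N)\right).
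$$
Let $s$ have an addition law of type $(\nu,d)$ on $[1,N]$, and let
$\sigma(x)\in\{0,\ldots,p-1\}$ be the integer representing $s(x)$. Assume that
$\sigma(x)\le H$ for all but at most $NL^{-6}$ integers $x\in[1,N]$. Then there are at
least $N^{1/4}$ positive integers $u\le N^{1/2}$ such that
$$
\#\{z\in\{1,\ldots,N\}:~\Delta_u^m\sigma(z)=0\}\ge NL^{-3}.
$$
\end{thm}

For the rest of this section we work under the conditions of Theorem~\ref{thm:Inv}.
They imply that $H\ge1$ and $N\ge(dL)^{100}$, which we use without further comment. We
set
$$
U=\lfloor N^{1/2}\rfloor,\qquad V=\lfloor N/3\rfloor,\qquad
w=3\left\lfloor\frac{\log N}{300\log L}\right\rfloor ,
$$
so that
\begin{equation}
\label{eq:w}
\frac{\log N}{200\log L}\le w\le\frac{\log N}{100\log L}\le L .
\end{equation}
Since $\kappa(d,N)\ge\frac12(\log L)^2$, we also have
\begin{equation}
\label{eq:gain}
w\log\frac p{8H}\ge\frac12Cw\kappa(d,N)\ge\frac C{400}L\log(dL).
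\end{equation}

We call a pair $(x,y)$ of positive integers \emph{good} if $x+y\le N$, the
condition~\eqref{eq:law} holds and $\sigma(x+y)\le H$. Let $X\ge U$ and $Y\ge V$ be
integers with $X+Y\le N$. Then the proportion of pairs in $[1,X]\times[1,Y]$ which are
not good is at most
\begin{equation}
\label{eq:bad}
\frac{NL^{-6}}{Y}+\frac{dN}{XY}\le5L^{-6}.
\end{equation}

\subsection{Relations between the terms}
For $\vx,\vy\in\Z^w$ we define the array
$$
\vz(\vx,\vy)=\left(\sigma(x_i+y_j)\right)_{i,j=1}^w .
$$

\begin{lem}
\label{lem:Terms}
There are nonzero multilinear polynomials, with coefficients in $\{0,\pm1\}$, of the
following two kinds.
\begin{itemize}
\item[(i)] For any $y_1,\ldots,y_w\in\{1,\ldots,N\}$, a polynomial in $w$ variables
which vanishes at $\left(\sigma(x+y_j)\right)_{j=1}^w$ for every $x$ such that all pairs
$(x,y_j)$ are good.
\item[(ii)] A polynomial $F$ in $w^2$ variables $Z_{ij}$ which vanishes at
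$\vz(\vx,\vy)$ for all $\vx,\vy$ such that all pairs $(x_i,y_j)$ are good.
\end{itemize}
\end{lem}

\begin{proof}
We lift the coefficients of $P$ and $Q$ and the values of $\va$ and $\vb$ to $\Z$, and
apply Lemma~\ref{lem:Rel}. For~(i) we use the $w$ pairs $P(\vT,\vb(y_j))$,
$Q(\vT,\vb(y_j))$, where $\vT$ is a block of $\nu$ variables. For~(ii) we use the $w^2$
pairs $P(\vT_i,\vT_j')$, $Q(\vT_i,\vT_j')$, with $2w$ such blocks. In both cases each
variable occurs in at most $w$ pairs. So, with $r=1$ in~(i) and $r=w$ in~(ii), we have
$$
D=rw/3,\qquad E=dw,\qquad t\le2\nu r .
$$
Take $h=\lceil11\nu r\log(dL)\rceil\le12\nu r\log(dL)$. By~\eqref{eq:w},
$$
D(E+1)^t\log_2p\le L^3(dL)^{4\nu r}\le(dL)^{7\nu r}<2^h,
$$
and by~\eqref{eq:gain},
$$
D\log\frac p{8H}\ge\frac{C}{1200}\,rL\log(dL)>12\nu rL\log(dL)\ge hL .
$$
Thus~\eqref{eq:RelCond} holds.
\end{proof}

\subsection{Almost periods modulo a small prime}

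\begin{lem}
\label{lem:Period}
For any prime $\ell\le L^{12}$ there are at least $N^{1/4}$ positive integers $u\le U$
such that
$$
\sigma(z+u)\equiv\sigma(z)\pmod\ell
$$
for all but at most $2NL^{-4}$ integers $z\in[1,N]$.
\end{lem}

\begin{proof}
Put $Y=N-U$ and $M=\lceil3L^5\rceil$, and choose $y_1,\ldots,y_M$ independently and
uniformly from $\{1,\ldots,Y\}$.

Call $x\in\{1,\ldots,U\}$ \emph{regular} if all $M$ pairs $(x,y_j)$ are good.
By~\eqref{eq:bad}, the expected proportion of $x$ which are not regular is at most
$5ML^{-6}=O(1/L)$.

Call $x,x'\in\{1,\ldots,U\}$ \emph{distant} if
$\sigma(x+y)\not\equiv\sigma(x'+y)\pmod\ell$ for more than $YL^{-4}$ integers
$y\in[1,Y]$. Let
$$
\pi(x)=\left(\sigma(x+y_j)\bmod\ell\right)_{j=1}^M\in\F_\ell^M .
$$
The probability that $\pi(x)=\pi(x')$ for some distant $x$ and $x'$ is at most
$$
U^2\exp\left(-ML^{-4}\right)\le Np^{-3}\le1/p .
$$

We can therefore fix $y_1,\ldots,y_M$ so that at least $U/2$ values of $x$ are regular,
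and $\pi(x)\ne\pi(x')$ whenever $x$ and $x'$ are distant. The polynomials in
Lemma~\ref{lem:Terms}(i) remain nonzero modulo $\ell$. Hence, by Lemma~\ref{lem:Count}
and~\eqref{eq:w}, on regular $x$ the map $\pi$ takes at most
$$
(M\ell)^w\le L^{18w}\le N^{0.18}
$$
values. So one of its fibres has at least $U/(2N^{0.18})\ge N^{1/4}+1$ elements.

Let $x$ be the least element of this fibre, let $x'$ be any other, and put $u=x'-x$.
As $x$ and $x'$ are not distant, the required congruence fails for at most $YL^{-4}$
integers $z\in[x+1,x+Y]$. Only $U\le NL^{-4}$ integers of $[1,N]$ lie outside this
interval, which concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Inv}}
Let $F$ be the polynomial in Lemma~\ref{lem:Terms}(ii), and let $G_\vz$ and $\Pi(\vz)$
be attached to its zeros by Lemma~\ref{lem:Circuit}, with $W=w^2\le L^2$. All
probabilities below refer to a uniformly random point
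$(\vx,\vy)\in\{1,\ldots,V\}^{2w}$.

\subsubsection*{Choice of the auxiliary prime}
Each integer $\Pi(\vz)$ has at most $W^3\log_2(2p)\le2L^7$ prime divisors, while there
are more than $2L^{11}$ primes in $[7,L^{12}]$. Hence we can fix a prime $\ell$ in this
interval for which the event
$$
\text{all pairs $(x_i,y_j)$ are good}\qquad\text{and}\qquad\ell\mid\Pi(\vz(\vx,\vy))
$$
has probability at most $L^{-4}$.

Call a point $(\vx,\vy)\in\Z^{2w}$ \emph{generic} if it lies in $[1,V]^{2w}$, all pairs
$(x_i,y_j)$ are good, and $\ell\nmid\Pi(\vz(\vx,\vy))$. By~\eqref{eq:bad}, a random point
fails to be generic with probability at most $5w^2L^{-6}+L^{-4}\le6L^{-4}$.

We now fix any of the integers $u$ which Lemma~\ref{lem:Period} gives for this $\ell$,
and show that it has the required property.

\subsubsection*{Shifting rows and columns}
For $1\le i,j\le w$, $0\le k<m$ and $\delta\in\{0,1\}$, let
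$(\vx,\vy)_{i,j,k,\delta}$ be the point obtained from $(\vx,\vy)$ by adding $ku$ to
$x_i$ and $\delta u$ to $y_j$. It leaves the cube $[1,V]^{2w}$ with probability at most
$mU/V\le L^{-4}$. Since a shift is injective, it fails to be generic with probability
at most $7L^{-4}$. Also $x_i+y_j+ku\le N$, so by the choice of $u$ the congruence
\begin{equation}
\label{eq:step}
\sigma(x_i+y_j+(k+1)u)\equiv\sigma(x_i+y_j+ku)\pmod\ell
\end{equation}
fails with probability at most $2NL^{-4}/V\le8L^{-4}$.

There are $O(L^3)$ choices of $(i,j,k,\delta)$. Hence, with probability at least $1/2$,
all the shifted points are generic and all the congruences~\eqref{eq:step} hold.
Consider a point $(\vx,\vy)$ for which this happens, and put $\vz=\vz(\vx,\vy)$ and
$G=G_\vz$.

The arrays of the shifted points are zeros of $F$, and by~\eqref{eq:step} they are
congruent to $\vz$ modulo $\ell$. Lemma~\ref{lem:Circuit} therefore gives
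\begin{equation}
\label{eq:same}
G\left(\vz\left((\vx,\vy)_{i,j,k,\delta}\right)\right)=0\qquad\text{for all }i,j,k,\delta .
\end{equation}

\subsubsection*{The recursion}
As $G$ is non-constant, we can fix $i$ for which the set
$$
\cJ=\{j:~Z_{ij}\text{ occurs in }G\}
$$
is not empty. Define $\vv_k=(v_{k,j})_{j\in\cJ}$ by
$$
v_{k,j}=\sigma(x_i+y_j+ku),\qquad k=0,\ldots,m .
$$
These vectors are congruent modulo $\ell$ by~\eqref{eq:step}.

Fix $j\in\cJ$. In $G$ we substitute $Z_{i'j'}=\sigma(x_{i'}+y_{j'})$ for all $i'\ne i$
and all $j'$, and write the result as
$$
A_jZ_{ij}-B_j,
$$
where $A_j$ and $B_j$ are polynomials over $\Z$ in the variables $Z_{ij'}$ with
$j'\in\cJ\setminus\{j\}$. Making the same substitution with $y_j+u$ in place of $y_j$,
we obtain similarly
$$
A_j^*Z_{ij}-B_j^* .
$$
None of these polynomials depends on $k$. By~\eqref{eq:step} we have
$A_j^*\equiv A_j$ and $B_j^*\equiv B_j$ modulo $\ell$, coefficient by coefficient.
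Moreover, $A_j(\vv_0)$ is the value at $\vz$ of $\partial G/\partial Z_{ij}$. It divides
$\Pi(\vz)$, and so it is prime to $\ell$. Hence
$$
\Xi_j=\frac{A_jB_j^*-A_j^*B_j}{\ell A_jA_j^*}
$$
belongs to the ring $\cR$ of Lemma~\ref{lem:Iter}.

For $\delta=0$, the entries of the array in~\eqref{eq:same} in row $i$ and in the columns
from $\cJ$ form the vector $\vv_k$. For $\delta=1$ they form the same vector, except that
$v_{k,j}$ is replaced by $v_{k+1,j}$. So~\eqref{eq:same} says that
$$
v_{k,j}=\frac{B_j(\vv_k)}{A_j(\vv_k)}\qquad\text{and}\qquad
v_{k+1,j}=\frac{B_j^*(\vv_k)}{A_j^*(\vv_k)} .
$$
Subtracting, we obtain
$$
v_{k+1,j}=v_{k,j}+\ell\,\Xi_j(\vv_k),\qquad j\in\cJ,\quad 0\le k<m .
$$

\subsubsection*{Conclusion}
By Lemma~\ref{lem:Iter}, for $j\in\cJ$ the integer $\Delta_u^m\sigma(x_i+y_j)$ is
divisible by $\ell^m$. Its absolute value is at most $2^mp<7^m\le\ell^m$, so it is zero.

Let $\cZ$ be the set of integers $z\in[1,N]$ with $\Delta_u^m\sigma(z)=0$. We have shown
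that, with probability at least $1/2$, one of the $w^2$ sums $x_i+y_j$ lies in $\cZ$.
Each of them does so with probability at most $\#\cZ/V$. Therefore
$$
\#\cZ\ge\frac V{2w^2}\ge NL^{-3},
$$
which concludes the proof. \qed

\section{Proofs of the main results}

\subsection{Addition laws for orbits}

\begin{lem}
\label{lem:Law}
In the cases {\rm(M)} and {\rm(E)}, for any $N\le\tau$ the sequence~\eqref{eq:orbit} has
an addition law of type $(4,6n)$ on $[1,N]$.
\end{lem}

\begin{proof}
We may add unused variables, so it is enough to use at most four coordinates for each
of $\va$ and $\vb$.

In the case (M), write $f=g_1/g_2$ with coprime binary forms of degree $n$. Let $\va(x)$
list the entries of a matrix representing $\psi^x$, and let $\vb(y)$ be homogeneous
coordinates of $\psi^y(R_0)$. Take for $P$ and $Q$ the forms $g_1$ and $g_2$ evaluated at
$(X_1Y_1+X_2Y_2,X_3Y_1+X_4Y_2)$. Then~\eqref{eq:law} holds unless $\psi^{x+y}(R_0)$ is a
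pole of $f$. For each $x$ this excludes at most $n$ values of $y$.

In the case (E), we replace $f$ by a translate and assume that $R_0$ is the point at
infinity $O$ of a short Weierstrass model with coordinates $X$, $Y$. Let
$g_0\in\F_p[X]$ be the product of $X-X(R)$ over the affine poles $R$ of $f$, taken with
multiplicities. The only possible pole of $g_0f$ is $O$, and it has order at most $2n$.
Hence
$$
f=\frac{g_1(X)+g_2(X)Y}{g_0(X)},\qquad\deg g_0,\ \deg g_1\le n,\quad\deg g_2\le n-2 .
$$
Let $(X_3,Y_3)$ be the sum of two affine points $(X_1,Y_1)$ and $(X_2,Y_2)$ with
$X_1\ne X_2$. By the chord formulas, $(X_2-X_1)^2X_3$ and $(X_2-X_1)^3Y_3$ are
polynomials of degree at most $3$ in each of $X_1,Y_1,X_2,Y_2$. So
\begin{align*}
P&=(X_2-X_1)^{2n}\left(g_1(X_3)+g_2(X_3)Y_3\right),\\
Q&=(X_2-X_1)^{2n}g_0(X_3)
\end{align*}
are polynomials of degree at most $3n$ in each variable. Let $\va(x)=\vb(x)$ be the
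coordinates of $\psi^x(O)$, chosen arbitrarily if $x=\tau$. Then~\eqref{eq:law} holds
unless $x=\tau$, or $y=\tau$, or $x\equiv\pm y\pmod\tau$, or $g_0$ vanishes at
$\psi^{x+y}(O)$. This excludes at most $(4+2n)N\le6nN$ pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Orb}}
Let $C=60000$ be the constant of Theorem~\ref{thm:Inv} for $\nu=4$, and put $c_0=2C$. We
prove~(i) with $c=c_0$ and~(ii) with $c=3c_0$. This suffices, as both statements become
weaker when $c$ grows. Note that $N\le\tau\le p^2$ and $N\ge(nL)^{100}$.

Suppose that~(i) fails. We subtract from $f$ and $s$ the least integer of $I$. Since
$6nL\le(nL)^2$, we have $\kappa(6n,N)\le2\kappa$ and $N\ge(6nL)^{C\log L}$. By
Lemma~\ref{lem:Law}, Theorem~\ref{thm:Inv} now applies with $d=6n$. It gives at least
$N^{1/4}>mn$ positive integers $u\le N^{1/2}$, for each of which $\Delta_u^ms(z)=0$ for
at least $NL^{-3}>2(m+1)n$ integers $z\in[1,N]$.

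For such $u$, the function
$$
f_u=\sum_{k=0}^m(-1)^{m-k}\binom mk f\circ\psi^{ku}\in\F_p(\cC)
$$
has degree at most $(m+1)n$. The points $\psi^z(R_0)$, $1\le z\le N$, are distinct, and
at most $(m+1)n$ of them are poles of one of the functions $f\circ\psi^{ku}$. At the
others $f_u$ takes the value $\Delta_u^ms(z)$. So $f_u$ has more than $(m+1)n$ zeros, and
hence $f_u=0$. We obtain a contradiction by showing that $f_u=0$ for at most $mn$
positive integers $u\le N^{1/2}$.

In the case (M), the map $\psi^\tau$ fixes at least three points, so it is the identity.
Assume first that $\tau\ne p$. Then $p\nmid\tau$, because $\tau\le p+1$. The operator
$T:g\mapsto g\circ\psi^u$ satisfies $(T^\tau-1)f=0$ and $(T-1)^mf=f_u=0$. As $X^\tau-1$
is separable over $\F_p$, it follows that $Tf=f$. Thus $\psi^u(R_0)$ lies in the same
fibre of the map $f:\PP^1\to\PP^1$ as $R_0$, which leaves at most $n$ values of $u$.

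In the remaining cases, $f$ has a pole $R$ whose orbit under $\psi$ has length $\tau$.
In the case (E) any pole has this property. In the case (M) with $\tau=p$, any pole which
is not fixed by $\psi$ has it. If $f_u=0$, then the pole of $f$ at $R$ has to cancel, so
$\psi^{ku}(R)$ is a pole of $f$ for some $k\in\{1,\ldots,m\}$. Since
$ku\le mN^{1/2}<\tau$, there are at most $n$ possible values of $ku$, and so at most $mn$
values of $u$. This proves~(i).

To prove~(ii), put $\rho=\exp(-c_0\kappa)$ and write the sum as $S=|S|\ep(\xi)$ with a
real $\xi$. Let $\|\cdot\|$ denote the distance to the nearest integer. Then
$$
N-|S|=\sum_{x=1}^N\left(1-\cos\frac{2\pi(s(x)-\xi)}p\right)
\ge8\sum_{x=1}^N\left\|\frac{s(x)-\xi}p\right\|^2 .
$$
By~(i), applied to the interval of length $\rho p$ centred at $\xi$, more than $NL^{-6}$
of these distances are at least $\rho/2$. Since $\kappa\ge\frac12(\log L)^2$, we conclude
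that
$$
N-|S|\ge2\rho^2L^{-6}N\ge\rho^3N,
$$
as required. \qed

\subsection{Proofs of Theorem~\ref{thm:Sub} and Corollary~\ref{cor:Waring}}
Theorem~\ref{thm:Sub} is the case (M) of Theorem~\ref{thm:Orb}(ii) with
$\psi(X)=\vartheta X$ and $R_0=1$.

By orthogonality, the number of solutions in Corollary~\ref{cor:Waring} is
$$
\frac{N^k}p+\frac1p\sum_{\lambda\in\F_p^*}\ep(-\lambda a)
\left(\sum_{x=1}^N\ep(\lambda s(x))\right)^k .
$$
Applying Theorem~\ref{thm:Orb}(ii) to each function $\lambda f$, we see that the second
term has absolute value at most
$$
N^k\exp\left(-k\exp(-c\kappa)\right)\le N^kp^{-2},
$$
and the result follows. \qed

\section{Comments}

Theorem~\ref{thm:Inv} is not restricted to curves. For example, it applies to rational
functions of $\vartheta_1^x,\ldots,\vartheta_\nu^x$ whose denominators vanish for few
$x$. To deduce a bound on exponential sums one then has to rule out the vanishing of
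$\Delta_u^ms(z)$ for many $u$ and $z$.

The two logarithmic factors in $\kappa(n,N)$ have different origins. The factor
$\log(n\log p)$ is the gap $h$ between the degree and the multiplicity in
Lemma~\ref{lem:Rel}. The factor $\log\log p$ is the size of $\log(M\ell)$ in
Lemma~\ref{lem:Period}. For bounded $n$ and $N\ge p^\varepsilon$, removing either of them
would give a relative saving $(\log p)^{-O(1/\varepsilon)}$, of the same shape
as~\eqref{eq:Kon}.

Our argument does not give a saving by a constant factor. If $p/H$ is bounded, then the
conditions~\eqref{eq:RelCond} require more than $\log p$ variables, and the bound of
Lemma~\ref{lem:Count} exceeds $N$. In particular, it remains an open problem to show that
the sum~\eqref{eq:inv} is $o(N)$ for all $a,b\in\F_p^*$ in some range below $p^{1/2}$.

Finally, we use in an essential way that a large additive character sum produces small
integers, so the method does not apply to the sums
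$$
\sum_{g\in\cG}\chi(g+b)
$$
with a nontrivial multiplicative character $\chi$ and $b\in\F_p^*$. For these, a recent
result of Cochrane~\cite{Coch} implies that the trivial bound is not attained once
$\#\cG\ge10p^{2/5}$. It would be interesting to prove this for $\#\cG\ge p^\varepsilon$.

\end{document}
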